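\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\ind{\mathbb{I}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Tb{\mathbb{T}}
\newcommand\Sb{\mathbb{S}}
\newcommand\eqd{\overset{d}{=}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}[theorem]{Condition}

\begin{document}

\title{Identifiability and a test for ellipticity in copula models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an elliptical copula determines its generator up to scale, in every
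dimension and without any regularity assumption. This settles a problem that
Derumigny and Fermanian (2022) solved in part. We also show that elliptical copulas
are singled out among their uniform limits by a strict bound on a folded diagonal
section, just as Archimedean copulas are among associative ones. These results lead to
a rank-based estimator of the generator that is strongly consistent for every
elliptical copula, and to a test for ellipticity that is consistent against every
alternative. As an application we find all nonsingular elliptical copulas that satisfy
the simplifying assumption of vine models.
\end{abstract}

\section{Introduction}

Consider a distribution function $F$ on $\R^d$, $d\ge2$, with continuous margins
$F_1,\dots,F_d$. Sklar's theorem provides a unique copula $C$ such that
\[
F(\mathbf x)=C(F_1(x_1),\dots,F_d(x_d)),\qquad \mathbf x\in\R^d .
\]
When the margins are unknown, a dependence model can be fitted and checked only
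through $C$.

Elliptical copulas are among the most widely used models [see Fang, Fang and Kotz
(2002)]. They are the copulas of the vectors
\begin{equation}\label{ell}
\mathbf X=R\,\Sigma^{1/2}\mathbf V,
\end{equation}
where $\Sigma$ is a correlation matrix, $\mathbf V$ is uniform on the unit sphere of
$\R^d$, and $R>0$ is independent of $\mathbf V$. We call the law $\mu$ of $R$ the
\emph{generator}. If $\mathbf X$ has a density, it is proportional to
$g(\mathbf x^\top\Sigma^{-1}\mathbf x)$, and the density generator $g$ carries the same
information as $\mu$. The Gaussian and Student copulas are the best known examples.
A matrix of rank one gives the upper Fr\'echet bound or one of its reflections, whatever
$R$ is. We leave this case aside and write $\Ec$ for the set of elliptical copulas with
$\operatorname{rank}\Sigma\ge2$.

In applications the generator is nearly always fixed in advance, up to finitely many
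parameters. Genest, Favre, B\'eliveau and Jacques (2007) pointed out that a rigorous
method for estimating it was lacking. Derumigny and Fermanian (2022) observed that a
more basic question was open: \emph{does an elliptical copula determine its generator,
up to the scale of $R$?}

Their paper contains the strongest answers known to us, and it leaves two gaps. First,
for $\Sigma\ne I_d$ they prove uniqueness only among density generators that are
positive and differentiable on an interval starting at the origin, under Lipschitz
conditions on derivatives of the copula density. Singular laws and supports with holes
are not covered. Second, their differential equation degenerates at $\Sigma=I_d$. There
they can compare only everywhere positive generators for which $g'/g$ has the same
finite limit at infinity, and they treat the Gaussian generator separately, following
Abdous, Genest and R\'emillard (2005). Even for smooth generators the question was
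therefore open. The related problem of testing $C\in\Ec$ has been approached through
necessary conditions, such as the equality of Kendall's tau and Blomqvist's beta [see
Jaser, Haug and Min (2017)]. We know of no test that has been shown to detect every
non-elliptical copula.

The purpose of this paper is to solve the problems of identification, estimation and
testing together. We follow the plan that B\"ucher, Dette and Volgushev (2012) devised
for Archimedean copulas on the basis of the theorem of Ling (1965). They split their
hypothesis into a condition that survives uniform limits, namely associativity, and a
strict inequality on the diagonal, which excludes ordinal sums. The first is measured by
a distance, and the second is enforced by a penalty. We show that $\Ec$ can be split in
the same way once the diagonal is folded at the centre of the cube. The diagonal
inequality then also supplies the compactness needed for estimation. Uniqueness of the
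generator needs a further argument, in which the generator is eliminated and a
functional equation for the margins is solved.

In Section \ref{sec:id} we prove identifiability. Section \ref{sec:test} contains the
diagonal criterion, the estimator and the test. In Section \ref{sec:simp} we apply
identifiability to conditional copulas and extend a result of St\"ober, Joe and Czado
(2013) from normal scale mixtures to all nonsingular elliptical laws.

\section{Identifying the generator}\label{sec:id}

\subsection{The main result and its reduction to the spherical case}

We use the following fact twice. If two non-decreasing (or two non-increasing) functions
of one real random variable have the same law, then they agree almost surely. Indeed,
the events on which they exceed a given level are nested and equally likely.

\begin{theorem}\label{thm:id}
Let $\mathbf X$ and $\tilde{\mathbf X}$ be of the form \eqref{ell}, with parameters
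$(\Sigma,R)$ and $(\tilde\Sigma,\tilde R)$, and let $\operatorname{rank}\Sigma\ge2$. If
they have the same copula, then $\tilde\Sigma=\Sigma$ and $\tilde R\eqd cR$ for some
$c>0$.
\end{theorem}

\textbf{Proof.} \emph{Step 1: reduction to $d=2$.} Write $\Sigma_{jk}=\cos\beta$ with
$\beta\in[0,\pi]$. Projecting $\mathbf V$ onto a plane that contains rows $j$ and $k$ of
$\Sigma^{1/2}$ gives
\begin{equation}\label{pair}
(X_j,X_k)\eqd R'\,(\cos\Theta,\cos(\Theta-\beta)),\qquad R'=R\,(V_1^2+V_2^2)^{1/2},
\end{equation}
with $\Theta$ uniform on the circle and independent of $R'$. Hence
$\Prob(X_j>0,X_k>0)=(\pi-\beta)/(2\pi)$. This probability is determined by the copula,
so $\tilde\Sigma=\Sigma$. By the Cram\'er--Wold theorem, the law of $X_j\eqd RV_1$
determines that of $R\mathbf V$, and thus that of $R$. It is therefore enough to treat
one pair with $0<\beta<\pi$. From now on
\[
\mathbf X=R(\cos\Theta,\cos(\Theta-\beta)),\qquad \rho=\cos\beta,
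\]
and similarly for $\tilde{\mathbf X}$. If $R$ and $\tilde R$ are both constant there is
nothing to prove, so by symmetry we assume that $R$ is not constant.

Let $r\le\infty$ be the supremum of $\supp R$, let $I=(-r,r)$, and let $\Gamma_a$ be the
ellipse on which the radius equals $a$. The marginal distribution function is continuous
and maps $I$ strictly increasingly onto $(0,1)$. Since the copulas agree, there is an odd
increasing homeomorphism $h:I\to\tilde I$ for which we may take
\[
\tilde{\mathbf X}=\mathbf h(\mathbf X):=(h(X_1),h(X_2)).
\]
The map $\mathbf h$ carries $I^2\cap\supp\mathbf X$ onto
$\tilde I^2\cap\supp\tilde{\mathbf X}$.

\emph{Step 2: it suffices that $h$ is linear near $0$.} Suppose that, after rescaling
$\tilde R$, we have $h(x)=x$ for $|x|<b$. The two laws then agree on $(-b,b)^2$, which
contains $\Gamma_a$ for all $a<b$. So $\mu=\tilde\mu$ on $(0,b)$. Since also
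$\Prob(|X_1|\le x)=\Prob(|\tilde X_1|\le x)$, we obtain
\[
\int_{[b,\infty)}\arcsin(x/a)\,(\mu-\tilde\mu)(da)=0,\qquad 0<x<b .
\]
All odd Taylor coefficients of $\arcsin$ are positive. Hence the finite signed measure
$a^{-1}(\mu-\tilde\mu)(da)$ on $[b,\infty)$ annihilates all polynomials in $a^{-2}$. By
the Weierstrass theorem it vanishes, and $\mu=\tilde\mu$.

\emph{Step 3: it suffices that ellipses are mapped to ellipses.} Suppose that
$D\subset(0,r)$ is a Borel set with $\Prob(R\in D)>0$, and that for each $a\in D$ the
curve $\mathbf h(\Gamma_a)$ lies in one of the ellipses $\Gamma_{\tilde a}$. Being a
simple closed curve, it is the whole ellipse, and comparing the largest first coordinates
gives $\tilde a=h(a)$. Thus, for $a\in D$, we have $R=a$ if and only if $\tilde R=h(a)$.
Conditioning on the radius shows that $h(a\cos\Theta)\eqd h(a)\cos\Theta$ for
$\mu$-almost all $a\in D$. Both sides are increasing in $\cos\Theta$, so they are equal
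almost surely. Hence $h$ is linear on $[-a,a]$, and Step 2 applies.

\emph{Step 4: $\supp R$ contains no interval.} Then $\supp\mathbf X$ has empty interior.
The same follows for $\supp\tilde{\mathbf X}$, and so $\supp\tilde R$ contains no
interval. For $a\in D=(0,r)\cap\supp R$, the curve $\mathbf h(\Gamma_a)$ is a connected
subset of $\supp\tilde{\mathbf X}$. It therefore lies in a single ellipse. As $R$ is not
constant, $\Prob(R\in D)>0$, and Step 3 applies.

\emph{Step 5: $\supp R$ contains an interval $(a_1,a_2)$, and $\rho\neq0$.} Replacing
$\Theta$ by $-\Theta$ shows that $(X_1,2\rho X_1-X_2)\eqd\mathbf X$, and the same holds
for $\tilde{\mathbf X}$. Given $X_1$, the variables $h(2\rho X_1-X_2)$ and
$2\rho h(X_1)-h(X_2)$ are decreasing functions of $X_2$, and both have the conditional
law of $h(X_2)$. So they agree almost surely. By continuity,
\[
h(2\rho x-y)+h(y)=2\rho h(x)
\]
on the open annulus between $\Gamma_{a_1}$ and $\Gamma_{a_2}$. Applying
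$\partial_x\partial_y$ in the sense of distributions gives $h''(2\rho x-y)=0$ there. The
form $2\rho x-y$ maps the annulus onto $(-a_2,a_2)$. Hence the odd function $h$ is
linear on this interval, and Step 2 applies.

The only remaining case is covered by Proposition \ref{prop:sph} below. \qed

\subsection{The spherical case}

For $\rho=0$ the identity in Step 5 says only that $h$ is odd. What has to be recovered
from the copula is now the associative operation $(x^2+y^2)^{1/2}$ on which the law is
built. We pass to squares, where this operation becomes addition. The regularity argument
below uses a standard device from the theory of functional equations, integration against
a test function [see J\'arai (2005)]. An equation of related type was solved under
monotonicity assumptions by J\'arai, Maksa and P\'ales (2004).

\begin{prop}\label{prop:sph}
In the setting of Step 1, let $\rho=0$ and let $\supp R$ contain an interval. Then $h$
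is linear near $0$.
\end{prop}

\textbf{Proof.} Put $(S,T)=(X_1^2,X_2^2)$ and $H(s)=h(\sqrt s)^2$, and let $\nu$ be the
law of $R^2$. Then $H$ is an increasing homeomorphism of $(0,r^2)$ onto
$(0,\tilde r^2)$, we have $(\tilde S,\tilde T)=(H(S),H(T))$, and
\begin{equation}\label{law}
\Exp\,\varphi(S,T)=\frac1\pi\int\!\!\int_0^u\frac{\varphi(s,u-s)}{\sqrt{s(u-s)}}\,ds\,\nu(du).
\end{equation}
The same formula holds for $(\tilde S,\tilde T)$ with $\tilde\nu$.

\emph{Smoothness of $H$.} Assume that $H$ and $H^{-1}$ are of class $C^k$, which is true
for $k=0$. Fix $s_0\in(0,r^2)$ and choose $t_0\in(0,r^2)$ with $s_0+t_0\in\supp\nu$. Then
$H(s_0)+H(t_0)\in\supp\tilde\nu$. Take $\eta\in C_c^\infty(0,r^2)$ with $\eta\ge0$ and
$\eta(t_0)>0$, and define $\tilde\eta\in C_c^k(0,\tilde r^2)$ by
$\sqrt{H(t)}\,\tilde\eta(H(t))=\sqrt t\,\eta(t)$. Computing
$\Exp[\ind\{S\le s\}\sqrt T\eta(T)]$ in both ways gives $\Phi(s)=\tilde\Phi(H(s))$, where
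\[
\Phi(s)=\int_0^s\sigma^{-1/2}\int\eta(u-\sigma)\,\nu(du)\,d\sigma
\]
and $\tilde\Phi$ is formed likewise from $\tilde\eta$ and $\tilde\nu$. The function $\Phi$
is smooth and $\tilde\Phi$ is $C^{k+1}$. By the choice of $t_0$, both $\Phi'(s_0)$ and
$\tilde\Phi'(H(s_0))$ are positive. So $H$ is a $C^{k+1}$-diffeomorphism near $s_0$. By
induction, $H$ is smooth with $H'>0$.

\emph{An equation for $\nu$.} Throughout, $u=s+t$ and $\Delta f=f(s)-f(t)$. Define
\begin{equation}\label{pm}
p=\frac1{H'},\qquad m(s)=-p'(s)+\frac{p(s)}{2s}-\frac1{2H(s)} .
\end{equation}
For $\varphi\in C_c^\infty((0,r^2)^2)$ put $\tilde\varphi(H(s),H(t))=\varphi(s,t)$. By
\eqref{law}, the variable
$(\tilde S\tilde T)^{1/2}(\partial_1-\partial_2)\tilde\varphi(\tilde S,\tilde T)$ has mean
zero, since the inner integral is that of a derivative. In terms of $(S,T)$, with
$\zeta(s)=(H(s)/s)^{1/2}$, this reads
\[
\iint\zeta(s)\zeta(t)\{p(s)\partial_1\varphi-p(t)\partial_2\varphi\}\,ds\,\nu(du)=0 .
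\]
Substitute $\chi(s,u)=\zeta(s)\zeta(t)\varphi(s,t)$. The integrand becomes
$p(s)\partial_s\chi+\Delta p\,\partial_u\chi-\chi\,\Delta(p\zeta'/\zeta)$. We integrate
the first term by parts and use $m=-p'-p\zeta'/\zeta$ to get
\begin{equation}\label{weak}
\iint\{\partial_u(\chi\,\Delta p)+\chi\,\Delta m\}\,ds\,\nu(du)=0
\end{equation}
for every test function $\chi$ on $\{(s,u):s,u-s\in(0,r^2)\}$.

Call $u>0$ \emph{regular} if $u=s+t$ for some $s,t\in(0,r^2)$ with $p(s)\ne p(t)$. The
regular points form an open set. Near such a pair we may take
$\chi=\chi_1(s)\chi_2(u)/\Delta p$ with $\int\chi_1=1$. Then \eqref{weak} shows that
locally $\nu'=\Lambda\nu$ in the sense of distributions, with a smooth function $\Lambda$.
So near a regular point $\nu$ either vanishes or has a smooth positive density. In
particular, the set $\Oc$ of regular points in $\supp\nu$ is an open subset of $(0,r^2)$,
and it contains every regular point of its closure. Writing $\Lambda$ for the logarithmic
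derivative of the density on $\Oc$, we obtain from \eqref{weak}
\begin{equation}\label{fe}
\Delta m=\Lambda(s+t)\,\Delta p\qquad\text{for all }s,t>0\text{ with }s+t\in\Oc .
\end{equation}

If $u<r^2$ is not regular, then $H(s)+H(u-s)$ is constant in $s$, which means that
$\mathbf h$ maps the circle $\Gamma_{\sqrt u}$ into a circle. If $\Oc$ is empty, Step 3
above therefore finishes the proof. Let $\Oc$ be non-empty. We will use the following
observation.
\begin{itemize}
\item[$(*)$] If $\Delta f=0$ whenever $s,t>0$ and $s+t\in(u_0,u_1)$, then $f$ is locally
constant, and hence constant, on $(0,u_1)$.
\end{itemize}

\emph{Case 1: $\Lambda'$ does not vanish identically.} We show that this is impossible.
Let $J=(u_0,u_1)$ be a component of $\{u\in\Oc:\Lambda'(u)\ne0\}$. Applying
$\partial_s\partial_t$ to \eqref{fe} gives $\Lambda''\Delta p+\Lambda'\Delta p'=0$, that is,
\begin{equation}\label{K}
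\Delta p'=K(s+t)\,\Delta p,\qquad K=-\Lambda''/\Lambda' .
\end{equation}
The same operation applied to \eqref{K} gives $(K''+KK')\Delta p=0$. All points of $J$ are
regular, so $2K'+K^2$ is a constant $\omega$ on $J$. Now apply $\partial_s+\partial_t$ once
to \eqref{K} and twice to \eqref{fe}:
\[
\Delta p''=(2K'+K^2)\Delta p=\omega\Delta p,\qquad
\Delta m''=(4\Lambda''+4\Lambda'K+\omega\Lambda)\Delta p=\omega\Delta m .
\]
By $(*)$, on $(0,u_1)$ both $p$ and $m$ belong to the space $W$ of functions $f$ for which
$f''-\omega f$ is constant. So does $k=-2p'-2m$. By \eqref{pm} we have $1/H=p/s+k$, and
the relation $p\,(1/H)'=-1/H^2$ becomes
\begin{equation}\label{ric}
p\,(p'+2k)+s\,(pk'+k^2)=0 .
\end{equation}
Note that $p$ is not constant on $(0,u_1)$, because the points of $J$ are regular.

Suppose that $\omega\ne0$. Then $W$ is spanned over $\mathbb C$ by $1$ and
$e^{\pm\sqrt\omega s}$. The functions $e^{j\sqrt\omega s}$ and $se^{j\sqrt\omega s}$,
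$|j|\le2$, are linearly independent, so both summands in \eqref{ric} vanish. Hence
$k=-p'/2$ and $2pp''=(p')^2$. Differentiation gives $p'''=0$. Since $p'''=\omega p'$, the
function $p$ is constant, a contradiction.

Thus $\omega=0$, and $p$ and $k$ are polynomials of degree at most two. The polynomial
$P=p+sk=s/H$ satisfies $P(0)\ne0$, since $H(0+)=0$. From $H'=1/p$ we get
\[
p\,(P-sP')=P^2 .
\]
If $\deg P\ge2$, then comparing degrees gives $\deg P=\deg p=2$, say
$P=c_0+c_1s+c_2s^2$. The two complex roots $\pm s_*$ of $P-sP'=c_0-c_2s^2$ must then be
roots of $P$. But $P(s_*)+P(-s_*)=4c_0\ne0$. Hence $\deg P\le1$, and after rescaling
$\tilde R$ we have, for some $b\ne0$,
\[
H=\frac s{1+bs},\quad p=(1+bs)^2,\quad m=-\frac{3b}2(1+bs)\ \text{ on }(0,u_1),
\qquad\Lambda=\frac{-3b}{2(2+bu)}\ \text{ on }J .
\]
Here $1+bs>0$, so $p$ is strictly monotone on $(0,u_1)$. If $u_1$ were finite, it would be
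regular and hence belong to $\Oc$. The formula for $\Lambda$ would give
$\Lambda'(u_1)\neq0$, contrary to the maximality of $J$. So $u_1=\infty$, $b>0$ and
$\tilde r^2=1/b$. But then $(s,s)\in\supp(S,T)$ for all large $s$, which forces
$2H(s)\le\tilde r^2$, while $H(s)\to\tilde r^2$. This is again a contradiction.

\emph{Case 2: $\Lambda'=0$ on $\Oc$.} Let $J=(u_0,u_1)$ be a component of $\Oc$, and let
$\Lambda=\kappa$ on $J$. If $J=(0,\infty)$, then $R^2$ is exponential, and $X_1,X_2$ are
independent and normal. The rotation invariant vector $\tilde{\mathbf X}$ then has
independent coordinates too. It is normal by Maxwell's theorem, and $h$ is linear.

Otherwise $J$ has an endpoint $u\in(0,\infty)$, which cannot be regular. On $(0,u)$ we
therefore have
\[
H'(s)=H'(u-s),\qquad H(s)+H(u-s)=v:=H(u-)<\infty .
\]
By \eqref{fe} and $(*)$, $m=\kappa p-\tilde\kappa$ on $(0,u_1)$ for a constant
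$\tilde\kappa$. The function $w(s)=H'(s)(s/H(s))^{1/2}$ satisfies
$w'/w=m/p=\kappa-\tilde\kappa H'$, so it is a multiple of $\exp(\kappa s-\tilde\kappa H(s))$.
Consequently $w(s)w(u-s)$ is constant on $(0,u)$, that is,
\[
H'(s)\,\{H(s)(v-H(s))\}^{-1/4}=c\,\{s(u-s)\}^{-1/4}.
\]
With $B(z)=\int_0^z\{y(1-y)\}^{-1/4}dy$, integration gives $B(H(s)/v)=c'B(s/u)$. Letting
$s\uparrow u$ shows that $c'=1$. So $H(s)=vs/u$ on $(0,u)$, and $h$ is linear near $0$. \qed

\begin{remark}
The function found in Case 1 shows why the spherical case needs a global argument. Let
$\mathbf X$ have the Cauchy density proportional to $(2+x^2+y^2)^{-3/2}$, and let
$h(x)=x/\sqrt{1+x^2}$. Then $\mathbf h(\mathbf X)$ has a density proportional to
$(2-x^2-y^2)^{-3/2}$ on $(-1,1)^2$. It fails to be spherical only because its support is
a square.
\end{remark}

\section{Testing ellipticity}\label{sec:test}

\subsection{The folded diagonal and an estimator of the generator}

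The set $\Ec$ is not closed in the supremum norm $\|\cdot\|$. Let $\bar\Ec$ be its
closure, which is a compact set of copulas. For a copula $C$ and $\mathbf U\sim C$ we
define the \emph{folded diagonal}
\[
\delta_C(u)=\Prob\bigl(\max_j|2U_j-1|\le u\bigr),\qquad u\in[0,1].
\]
This is the $C$-volume of the central cube with side $u$, and $\delta_C(u)\le u$. For the
vector \eqref{ell} we have
\begin{equation}\label{fold}
\delta_C\bigl(\Prob(|X_1|\le x)\bigr)=\Prob\bigl(\max_j|X_j|\le x\bigr).
\end{equation}
We fix the scale of $R$ by requiring $\Prob(|X_1|\le1)=1/2$. By Theorem \ref{thm:id},
each $C\in\Ec$ then has exactly one \emph{normalized} parameter $(\Sigma,\mu)$. Part a)
of the next result is the counterpart of Ling's criterion, with $\bar\Ec$ in the place of
the associative copulas.

\begin{theorem}\label{thm:diag}~
\begin{enumerate}
\item[a)] A copula $C$ belongs to $\Ec$ if and only if $C\in\bar\Ec$ and $\delta_C(u)<u$
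for all $u\in(0,1)$.
\item[b)] If $C^{(n)},C\in\Ec$ and $\|C^{(n)}-C\|\to0$, then the normalized parameters
satisfy $\Sigma_n\to\Sigma$ and $\mu_n\to\mu$ weakly.
\end{enumerate}
\end{theorem}

\textbf{Proof.} Let $C\in\Ec$, and choose a pair \eqref{pair} with $0<\beta<\pi$. Let
$u=\Prob(|X_j|\le x)\in(0,1)$ and put $v=\frac2\pi\arcsin(\min\{x/R',1\})$, so that
$\Exp v=u$. Given $R'$, the events $|X_j|\le x$ and $|X_k|\le x$ are two arcs of length
$\pi v$ in the circle $\R/\pi\mathbb Z$, shifted against each other by $\beta$. With
$c=\min\{\beta,\pi-\beta\}/\pi$ it follows that
\begin{equation}\label{gap}
u-\delta_C(u)\ge\Prob(|X_j|\le x<|X_k|)=\Exp\min\{v,1-v,c\}\ge c\,\Exp[v(1-v)].
\end{equation}
The right-hand side is positive, because $\Prob(R'>x)>0$.

Conversely, let $C^{(n)}\in\Ec$ converge to a copula $C$ with $\delta_C(u)<u$ on $(0,1)$.
Every subsequence has a further subsequence along which the normalized parameters converge,
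in the sense that $\Sigma_n\to\Sigma$ and $R_n\to R$ in distribution on $[0,\infty]$. Put
$\mathbf Y=\Sigma^{1/2}\mathbf V$, independent of $R$. The variables $|Y_1|$ and
$\max_j|Y_j|$ have no atoms, so we may pass to the limit in \eqref{fold} and in the
normalization:
\[
\delta_C\bigl(\Prob(R|Y_1|\le x)\bigr)=\Prob\bigl(R\max_j|Y_j|\le x\bigr)
\quad(0<x<\infty),\qquad\Prob(R|Y_1|\le1)=\tfrac12 .
\]
Let $x\to0$ and $x\to\infty$. We find that $\Prob(R=0)\le1/2$ and $\Prob(R<\infty)\ge1/2$
are fixed points of $\delta_C$. They must be $0$ and $1$, and so $0<R<\infty$ almost surely.
The vectors $R_n\Sigma_n^{1/2}\mathbf V$ thus converge in distribution to $R\mathbf Y$,
which has continuous margins. Hence $C$ is the copula of $R\mathbf Y$. If $\Sigma$ had rank
one, $\delta_C$ would be the identity. So $C\in\Ec$, which proves a).

By Theorem \ref{thm:id}, the limit $(\Sigma,\mu)$ does not depend on the subsequence. This
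proves b). \qed

\begin{remark}\label{rem:dense}
The diagonal condition is far from automatic: $\bar\Ec\setminus\Ec$ is dense in $\bar\Ec$.
Take $C\in\Ec$ and, independently with probability $\varepsilon$, replace $R$ by $NR$. The
law of $\mathbf X$ changes by at most $\varepsilon$ in total variation, so the copula changes
by at most $(d+1)\varepsilon$. By \eqref{fold} with $x=\sqrt N$, every limit point $C'$ as
$N\to\infty$ satisfies $\delta_{C'}(1-\varepsilon)=1-\varepsilon$. Such copulas take the role
that ordinal sums have in the Archimedean problem.
\end{remark}

Now let $\mathbf X_1,\dots,\mathbf X_n$ be an i.i.d.\ sample with arbitrary continuous margins
and copula $C$. Let $F_n$ and $F_{nj}$ be the joint and marginal empirical distribution
functions, and let $C_n(\mathbf u)=F_n(F_{n1}^-(u_1),\dots,F_{nd}^-(u_d))$ be the empirical
copula. Denote by $G_n$ and $G_{nj}$ the empirical distribution functions of the unobserved
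vectors $\mathbf U_i=(F_j(X_{ij}))_{j\le d}$ and of their coordinates. Then
$C_n=G_n(G_{n1}^-,\dots,G_{nd}^-)$. Since $C$ is $1$-Lipschitz in each variable and
$\|G_{nj}^--\mathrm{id}\|=\|G_{nj}-\mathrm{id}\|$, we have for every copula
\begin{equation}\label{Z}
\sqrt n\,\|C_n-C\|\le Z_n:=\sqrt n\,\|G_n-C\|+\sum_{j=1}^d\sqrt n\,\|G_{nj}-\mathrm{id}\| .
\end{equation}
Define
\[
\Tb_n=\sqrt n\,\inf_{D\in\Ec}\|C_n-D\| ,
\]
and let $(\hat\Sigma_n,\hat\mu_n)$ be the normalized parameter of a copula $\hat C_n\in\Ec$,
chosen as a function of $C_n$, that attains the infimum up to $1/n$.

\begin{cor}
For every $C\in\Ec$ we have, almost surely, $\hat\Sigma_n\to\Sigma$ and $\hat\mu_n\to\mu$ weakly.
\end{cor}

\textbf{Proof.} By \eqref{Z} and the Glivenko--Cantelli theorem,
$\|\hat C_n-C\|\le2\|C_n-C\|+1/n\to0$ almost surely. Now apply Theorem \ref{thm:diag} b). \qed

\subsection{The penalty and a multiplier bootstrap}

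The statistic $\Tb_n$ stays bounded in probability on all of $\bar\Ec$. To detect
$\bar\Ec\setminus\Ec$ we adapt the penalty of B\"ucher, Dette and Volgushev (2012). Let
$\delta_n(u)$ be the $C_n$-volume of the central cube with side $u$, and put
\[
A_n=\sup\{u(1-u):u\in[0,1],\ u-\delta_n(u)\le n^{-1/3}\},\qquad \Sb_n=\Tb_n+k_nA_n,
\]
where $k_n\to\infty$ and $k_n=o(\log n)$. We allow near contacts with the diagonal, because
the centre of the cube is not located exactly by the ranks. Under the null hypothesis we
impose a weak condition, which holds for all the usual families.

\begin{cond}\label{cond}
The generator satisfies $\Exp|\log R|<\infty$.
\end{cond}

\begin{prop}\label{prop:an}~
\begin{enumerate}
\item[a)] If $C\in\Ec$ satisfies Condition \ref{cond}, then $A_n=O_\Prob(1/\log n)$.
\item[b)] If $\delta_C(q)=q$ for some $q\in(0,1)$, then $\Prob(A_n\ge q(1-q))\to1$.
\end{enumerate}
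\end{prop}

\textbf{Proof.} By \eqref{Z}, $\|\delta_n-\delta_C\|\le2^d\|C_n-C\|=O_\Prob(n^{-1/2})$. So
$\|\delta_n-\delta_C\|\le n^{-1/3}$ with probability tending to one, and b) follows.

For a) we use the notation of \eqref{gap}. Put $\varepsilon=u(1-u)$ and
$L=\Exp|\log R'|+\Exp|\log|X_j||$, which is finite by Condition \ref{cond}. Markov's
inequality gives $x\ge e^{-L/\varepsilon}$ and $\Prob(R'>e^{2L/\varepsilon})\le\varepsilon/2$.
Outside the latter event, $v\ge\frac2\pi e^{-3L/\varepsilon}$. Since
$\Exp(1-v)=1-u\ge\varepsilon$, inequality \eqref{gap} yields
\[
u-\delta_C(u)\ge\frac c\pi\,\varepsilon\,e^{-3L/\varepsilon}\ge\frac c\pi\,e^{-(3L+1)/\varepsilon}.
\]
With probability tending to one, the left-hand side is at most $2n^{-1/3}$ for every $u$ in
the set defining $A_n$. For such $u$ we obtain $\varepsilon=O(1/\log n)$ uniformly. \qed

\bigskip

For the critical values, let $\xi_1,\dots,\xi_n$ be independent standard normal multipliers,
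independent of the data, and set
\[
\mathbb B_n^\xi(\mathbf x)=n^{-1/2}\sum_{i=1}^n\xi_i\{\ind(\mathbf X_i\le\mathbf x)-F_n(\mathbf x)\},
\qquad Z_n^\xi=\|\mathbb B_n^\xi\|+\sum_{j=1}^d\|\mathbb B_{nj}^\xi\| .
\]
Here $\mathbb B_{nj}^\xi$ is obtained by setting all arguments but the $j$-th to $+\infty$.
Let $q_n$ be the conditional $(1-\alpha)$-quantile of $Z_n^\xi$ given the data,
$0<\alpha<1$. We reject ellipticity when $\Sb_n>q_n$. Both quantities depend only on the ranks.

\begin{theorem}\label{thm:test}~
\begin{enumerate}
\item[a)] If $C\in\Ec$ satisfies Condition \ref{cond}, then
$\limsup_n\Prob(\Sb_n>q_n)\le\alpha$.
\item[b)] For every copula $C\notin\Ec$ we have $\Prob(\Sb_n>q_n)\to1$.
\item[c)] The power also tends to one along every sequence of copulas $C^{(n)}$ with
$\sqrt n\,\inf_{D\in\Ec}\|C^{(n)}-D\|\to\infty$.
\end{enumerate}
\end{theorem}

\textbf{Proof.} The variable $Z_n^\xi$ is unchanged if $\mathbf X_i$ is replaced by
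$\mathbf U_i$. The lower orthants form a VC class. By Donsker's theorem and the conditional
multiplier central limit theorem [van der Vaart and Wellner (1996), Theorem 2.9.6], $Z_n$
converges in distribution, and $Z_n^\xi$ converges conditionally in probability, to the same
limit $Z$. This limit is a continuous norm of the $C$-Brownian bridge, and $Z>0$ almost
surely. Its distribution function is therefore continuous and strictly increasing on
$[0,\infty)$ [Davydov, Lifshits and Smorodina (1998), Theorem 11.1]. Hence $q_n$ converges in
probability to the $(1-\alpha)$-quantile of $Z$. In the situation of a), we have
$\Sb_n\le Z_n+o_\Prob(1)$ by \eqref{Z} and Proposition \ref{prop:an} a). This proves a).

The maximal inequality for VC classes [van der Vaart and Wellner (1996), Theorem 2.14.1]
bounds $\Exp Z_n$ and $\Exp Z_n^\xi$ by a constant depending only on $d$. So $Z_n$ and $q_n$
are bounded in probability, uniformly in the copula. Since
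$\Tb_n\ge\sqrt n\inf_{D\in\Ec}\|C-D\|-Z_n$, we obtain c), and also b) for $C\notin\bar\Ec$. If
$C\in\bar\Ec\setminus\Ec$, then $\delta_C$ has a fixed point in $(0,1)$ by Theorem
\ref{thm:diag} a). In that case $k_nA_n\to\infty$ in probability by Proposition
\ref{prop:an} b). \qed

\begin{remark}~

(a) Some restriction such as Condition \ref{cond} is unavoidable, by a topological argument
in the spirit of Dembo and Peres (1994). Suppose that rank tests $\phi_n$ had asymptotic level
$\alpha$ at every point of $\Ec$ and were consistent at every other point of $\bar\Ec$. The
law of the ranks depends continuously on $C$. Hence
\[
\bar\Ec\setminus\Ec=\bigcap_N\bigcup_{n\ge N}\{C\in\bar\Ec:\Exp_C\phi_n>(1+\alpha)/2\}
\]
would be a $G_\delta$-set, and it is dense by Remark \ref{rem:dense}. By Theorem
\ref{thm:diag} a), $\Ec$ is the intersection of the relatively open sets on which
$\delta_C(u)<u$ for all $u\in[1/N,1-1/N]$, so it is a dense $G_\delta$-set as well. This
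contradicts Baire's theorem.

(b) The critical value comes from the upper bound \eqref{Z}, so the test is conservative in
general. In $\Tb_n$ one may replace $\Ec$ by a finite $o(n^{-1/2})$-net of $\Ec$ without
affecting Theorem \ref{thm:test}. We have not studied efficient computation, the finite sample
behavior of the test, or the rate of convergence of $\hat\mu_n$.
\end{remark}

\section{Simplified elliptical copulas}\label{sec:simp}

Vine copula models usually assume that conditional copulas do not depend on the values of the
conditioning variables. St\"ober, Joe and Czado (2013) showed that among normal scale mixtures
this singles out the Student copulas, with the Gaussian copula as a limit. Theorem \ref{thm:id}
removes the mixture assumption, since it turns a statement about conditional copulas into one
about conditional generators. The latter is a form of the threshold stability of generalized
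Pareto laws [see Balkema and de Haan (1974); compare also Arellano-Valle and Bolfarine (1995)].

\begin{theorem}
Let $d\ge3$, and let $\mathbf X$ be given by \eqref{ell} with $\Sigma$ positive definite. The
conditional copula of $(X_1,X_2)$ given $\mathbf Z=(X_3,\dots,X_d)$ is almost surely constant if
and only if either $R$ is constant or $\mathbf X$ has a density generator which is, up to scale
and normalization, one of
\[
e^{-u},\qquad(1+u)^{-N}\ \ (N>d/2),\qquad(1-u)^N\,\ind(u<1)\ \ (N>-1).
\]
\end{theorem}

\textbf{Proof.} Put $\lambda(du)=u^{1-d/2}\,\Prob(R^2\in du)$ and
$\bar\lambda(w)=\lambda((w,\infty))$. If $\mathbf X$ has a density generator $g$, then $\lambda$
has a density proportional to $g$, and conversely. Let $Q=\mathbf Z^\top\Sigma_Z^{-1}\mathbf Z$,
where $\Sigma_Z$ is the block of $\Sigma$ belonging to $\mathbf Z$, and let $r$ be the supremum of
$\supp R$. The ratio $Q/R^2$ is independent of $R$ and has the $\mathrm{Beta}(d/2-1,1)$ law. So
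the joint law of $(R^2,Q)$ is proportional to $w^{d/2-2}\ind(0<w<u)\,\lambda(du)\,dw$.

Given $\mathbf Z$, the pair $(X_1,X_2)$ is elliptical up to location, with a fixed nonsingular
scatter matrix and squared radius $R^2-Q$ [see Cambanis, Huang and Simons (1981)]. For $Q=w$ this
squared radius has the law $\lambda_w$ with survival function $\bar\lambda(w+\cdot)/\bar\lambda(w)$.
By Theorem \ref{thm:id}, the conditional copula is constant if and only if there is a variable
$Y>0$ such that, for almost all $w\in(0,r^2)$,
\begin{equation}\label{gp}
\lambda_w\text{ is the law of }a(w)Y\text{ for some }a(w)>0 .
\end{equation}
The listed generators clearly have this property.

Conversely, assume \eqref{gp}. The map $w\mapsto\lambda_w$ is weakly right-continuous, and the
scale family of $Y$ is weakly closed among the laws on $(0,\infty)$. So \eqref{gp} holds for all
$w\in(0,r^2)$. If $Y$ is constant, then so is $R$. Let $Y$ be non-constant.

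Suppose that $\lambda$ vanishes on an interval $(w_1,w_2)$ with $w_2\in\supp\lambda$. For $w$ in
this interval, $\lambda_w$ is the law of $w_2-w+Y_0$, where $Y_0\ge0$ is fixed and
$0\in\supp Y_0$. Comparing the lower ends of the supports shows that the law of $1+Y_0/(w_2-w)$
does not depend on $w$. Then $Y_0=0$ and $Y$ is constant, which we have excluded. Hence
$\bar\lambda$ is strictly decreasing on $(0,r^2)$. Moreover, $\lambda$ has no atom $w_*$.
Otherwise $Y$ would have an atom of mass $\lambda(\{w_*\})/\bar\lambda(w)$ for each $w<w_*$, and
these are uncountably many different values.

Thus $-\log\bar\lambda$ has a continuous increasing inverse $\tau$ on an interval
$(x_0,\infty)$. Let $\tau_Y(y)$ be the $(1-e^{-y})$-quantile of $Y$. Then \eqref{gp} reads
\[
\tau(x+y)-\tau(x)=a(\tau(x))\,\tau_Y(y),\qquad x>x_0,\ y>0 .
\]
Since $\tau$ is differentiable almost everywhere, this equation shows that $\tau_Y$, and then
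$\tau$, is differentiable everywhere, with $\tau'(x+y)=a(\tau(x))\tau_Y'(y)$. The derivative
$\tau_Y'$ has no zero, as $\tau$ is strictly increasing. Taking logarithms gives Pexider's equation
for measurable functions, so $\tau'(x)=ce^{\gamma x}$. Accordingly, $\bar\lambda(w)$ is proportional
to $e^{-w/c}$ if $\gamma=0$, to $(c_0+w)^{-1/\gamma}$ with $c_0\ge0$ if $\gamma>0$, and to
$(r^2-w)^{1/|\gamma|}$ if $\gamma<0$. The condition $\int u^{d/2-1}\lambda(du)=1$ excludes $c_0=0$
and gives the stated ranges of $N$. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip4pt

Abdous, B., Genest, C. and R\'emillard, B. (2005). Dependence properties of meta-elliptical
distributions. In \emph{Statistical Modeling and Analysis for Complex Data Problems}, 1--15. Springer.

Arellano-Valle, R.\,B. and Bolfarine, H. (1995). On some characterizations of the $t$-distribution.
\emph{Statist. Probab. Lett.} 25, 79--85.

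Balkema, A.\,A. and de Haan, L. (1974). Residual life time at great age. \emph{Ann. Probab.} 2, 792--804.

B\"ucher, A., Dette, H. and Volgushev, S. (2012). A test for Archimedeanity in bivariate copula models.
\emph{J. Multivariate Anal.} 110, 121--132. arXiv:1109.6501.

Cambanis, S., Huang, S. and Simons, G. (1981). On the theory of elliptically contoured distributions.
\emph{J. Multivariate Anal.} 11, 368--385.

Davydov, Yu.\,A., Lifshits, M.\,A. and Smorodina, N.\,V. (1998). \emph{Local Properties of Distributions
of Stochastic Functionals}. American Mathematical Society.

Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. \emph{Ann. Statist.} 22,
106--117.

Derumigny, A. and Fermanian, J.-D. (2022). Identifiability and estimation of meta-elliptical copula
generators. \emph{J. Multivariate Anal.} 190, 104962. arXiv:2106.12367.

Fang, H.-B., Fang, K.-T. and Kotz, S. (2002). The meta-elliptical distributions with given marginals.
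\emph{J. Multivariate Anal.} 82, 1--16.

Genest, C., Favre, A.-C., B\'eliveau, J. and Jacques, C. (2007). Metaelliptical copulas and their use in
frequency analysis of multivariate hydrological data. \emph{Water Resour. Res.} 43, W09401.

J\'arai, A. (2005). \emph{Regularity Properties of Functional Equations in Several Variables}. Springer.

J\'arai, A., Maksa, Gy. and P\'ales, Zs. (2004). On Cauchy-differences that are also quasisums.
\emph{Publ. Math. Debrecen} 65, 381--398.

Jaser, M., Haug, S. and Min, A. (2017). A simple non-parametric goodness-of-fit test for elliptical
copulas. \emph{Depend. Model.} 5, 330--353.

Ling, C.-H. (1965). Representation of associative functions. \emph{Publ. Math. Debrecen} 12, 189--212.

St\"ober, J., Joe, H. and Czado, C. (2013). Simplified pair copula constructions: limitations and
extensions. \emph{J. Multivariate Anal.} 119, 101--118.

van der Vaart, A.\,W. and Wellner, J.\,A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

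\endgroup
\end{document}
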